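# A short proof of the Li–Elia duality theorem for Gaussian feedback capacity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Elia bound the feedback capacity of a Gaussian channel with rational noise spectrum by keeping finitely many causality constraints. Their main theorem states that the resulting nonconvex, infinite-dimensional problem has an explicit convex dual, no duality gap, and an explicit optimizer. We prove the whole theorem from one identity, one test filter and one comparison inequality, without computing a derivative or citing a duality theorem. The proof also works with infinitely many constraints. It then gives a short proof of the recently repaired filter-only capacity formula for these channels, and shows that the Li–Elia upper bounds converge exponentially fast.

## 1. The theorem

Write $z=e^{i\theta}$ and $\langle u\rangle=\frac1{2\pi}\int_{-\pi}^{\pi}u\,d\theta$. Logarithms are natural, as the dual formulas of [1] require. Divide rates by $\log 2$ to obtain bits.

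The hypotheses are those of [1]. The power budget $P$ is positive. The noise spectrum $S=|H(z)|^2$, with $H$ real rational and stable, is strictly positive and not constant. Put $m=\min S>0$ and $M=\max S$.

For a complex function $Q=a+ib\in L^2$, let $J(Q)=\langle\log|1+Q|\rangle\in[-\infty,\infty)$. For an integer $h\ge0$, the Li–Elia upper bound is

$$
C(h)=\sup\Big\{J(Q):\ \langle S|Q|^2\rangle\le P,\quad \operatorname{Re}\langle z^{-n}Q\rangle=0\ \ (0\le n\le h)\Big\}. \tag{1}
$$

Since $\operatorname{Re}(z^{-n}Q)=a\cos n\theta+b\sin n\theta$, this is the quantity $C_{fb}(h)$ of [1]. Collect the constraints into the vector

$$
c(Q)=\Big(P-\langle S|Q|^2\rangle,\ \big(\operatorname{Re}\langle z^{-n}Q\rangle\big)_{0\le n\le h}\Big).
$$

For multipliers $\xi=(\lambda,\eta)$, with $\lambda\ge0$ and $\eta=(\eta_0,\dots,\eta_h)$ real, the Lagrangian and the dual function are

$$
L(Q,\xi)=J(Q)+\xi\cdot c(Q),\qquad G(\xi)=\sup_{Q\in L^2}L(Q,\xi).
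$$

The dual value is $\mu_h=\inf G$. Associate with $\xi$ the functions

$$
p=\sum_{n=0}^h\eta_nz^n,\qquad s=2\lambda S,\qquad w=s+p,\qquad r=|w|.
$$

In [1], the real and imaginary parts of $w$ are written $2\lambda S_w+\eta'A+\eta_0$ and $\eta'B$. For $\lambda>0$ and a function $\nu\ge0$, define

$$
\tilde g(\xi,\nu)=\Big\langle \frac12\log(s-\nu)-\frac{r^2}{2\nu}+\lambda S\Big\rangle-\lambda P+\eta_0+\frac12 . \tag{2}
$$

We use the usual conventions: $\log x=-\infty$ for $x\le0$, $r^2/0=+\infty$ for $r>0$, and $0/0=0$. Finally, put

$$
\nu_\xi=\frac{-r^2+\sqrt{r^4+4sr^2}}2,\qquad g(\xi)=\tilde g(\xi,\nu_\xi),\qquad Q_\xi=\frac{w}{\nu_\xi}-1. \tag{3}
$$

**Theorem 1** (Li and Elia [1, Theorem 3, "Main result"]).

**(a)** $G(\xi)=-g(\xi)$ if $\lambda>0$, and $G(\xi)=+\infty$ if $\lambda=0$. The function $g$ attains its maximum, so the Lagrangian dual of (1) is $\mu_h=-\max_{\lambda>0,\,\eta}g(\lambda,\eta)$.

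**(b)** $\tilde g$ is jointly concave. For each $\xi$ with $\lambda>0$, its unique maximizer over continuous $\nu\ge0$ is $\nu_\xi$. Hence the dual is equivalent to the convex program $\mu_h=-\max_{\xi,\nu}\tilde g(\xi,\nu)$.

**(c)** $C(h)=\mu_h$, and the supremum in (1) is attained. If $\xi$ is any maximizer of $g$, then $Q_\xi$ is the optimal filter. It is unique up to null sets.

## 2. Previous work and what is new

**Previous work.** Theorem 1 appears in [2] and is proved in [1, Appendices C and D]. That proof, which has about forty displayed formulas, is the only one I know.

The background is Kim's variational formula for the feedback capacity [3, Theorem 3.2], recalled in Section 4. Kim also asserted that the feedback-independent part of the input can be removed. Derpich and Østergaard [4] found a gap in that step, which affects later results in [3], including the rationality of the optimal filter.

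Fay and Sabag [5] proved the removal for rational spectra by perturbing a semidefinite program. Su, Xu and Han [6] proved the filter-only formula for all Paley–Wiener spectra. For the spectra considered here, they also showed that the maximizer is unique and has no independent part, starting from Kim's existence theorem and optimality conditions. These results concern the full problem rather than the truncations (1).

**What is new.** The main contribution is the proof in Section 3. From [1] it keeps the plan of reading the filter off a dual optimizer, and the observation that $w\ne0$ almost everywhere. The rest is replaced as follows.

| Task | In [1] | Here |
|---|---|---|
| Compute the dual | Add an auxiliary function, solve three variational equations, compare two roots | Identity (4) |
| Optimize over $\nu$ | A second variational calculation | The same identity |
| Attain the dual optimum | A separate lemma, by contradiction with a sequence of filters | One test filter, giving (7) |
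| Prove feasibility | Differentiate the dual integral in every variable | Inequality (8) |
| Close the duality gap | Isolate a remainder and show by substitutions that it is zero | No calculation |

Avoiding derivatives also removes two technical issues. Identity (4) certifies a global maximum of the nonconcave Lagrangian, so stationary points need not be classified. We also never differentiate $r^2/\nu$ under the integral, where $\nu$ may vanish.

Section 4 extends Theorem 1 to $h=\infty$ and proves that $C(h)$ converges to capacity exponentially fast. Exponential convergence was observed numerically in [1]; to my knowledge it had not been proved. The separate result of [1] on its sampled coding scheme (Theorem 4 there) is not treated here.

The tools are classical. Tangent-line bounds on the logarithm also underlie Kim's sufficiency argument in [3]. Step 3 uses Minty's device [7] of testing at a nearby point and passing to the limit.

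## 3. Proof of Theorem 1

First note that **$w\ne0$ almost everywhere whenever $\lambda>0$**. Indeed, $w$ is a rational function of $z$. If it vanished identically, then $S=-p/(2\lambda)$ would be a real function with no negative Fourier frequencies, and hence constant.

### Step 1. One identity

Fix $\xi$ with $\lambda>0$ and write $f=1+Q$. Expanding $|f-1|^2$ gives

$$
L(Q,\xi)=\Big\langle\log|f|-\frac s2|f|^2+\operatorname{Re}(\bar wf)-\lambda S\Big\rangle+\lambda P-\eta_0 .
$$

Let $\psi(x)=x-1-\log x$, which is nonnegative and vanishes only at $x=1$. Suppose $0<\nu<s$ a.e.; every other $\nu\ge0$ has $\tilde g=-\infty$. Add (2) to the last display and split $s=(s-\nu)+\nu$:

$$
\boxed{\,L(Q,\xi)+\tilde g(\xi,\nu)=-\frac12\Big\langle\psi\big((s-\nu)|f|^2\big)+\frac{|\nu f-w|^2}{\nu}\Big\rangle\le0.\,} \tag{4}
$$

The addition is legitimate because both integrands are bounded above by integrable functions. Equality holds in the last inequality exactly when

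$$
\nu f=w\qquad\text{and}\qquad(s-\nu)|f|^2=1\qquad\text{a.e.} \tag{5}
$$

Eliminating $f$ gives $\nu^2=r^2(s-\nu)$. For $r>0$, this quadratic has exactly one root in $(0,s)$, namely $\nu_\xi$. Thus (5) says that $\nu=\nu_\xi$ and $Q=Q_\xi$ a.e.

This $Q_\xi$ belongs to $L^2$. Indeed, (5) gives $s|f|^2=1+r|f|$. Hence $|f|\ge s^{-1/2}$ and $|f|=1/(s|f|)+r/s$, so

$$
|1+Q_\xi|\le s^{-1/2}+r/s. \tag{6}
$$

Therefore $L(Q_\xi,\xi)=-g(\xi)$, and this number is finite. Now read (4) in two ways.

- With $\nu=\nu_\xi$, it says that $Q_\xi$ is the unique maximizer of $L(\cdot,\xi)$. In particular, $G(\xi)=-g(\xi)$.
- With $Q=Q_\xi$, it says that $\nu_\xi$ is the unique maximizer of $\tilde g(\xi,\cdot)$. By (3), $\nu_\xi$ is continuous.

Finally, $\tilde g$ is jointly concave: $s$ and $w$ are linear in $\xi$, the logarithm is concave, and $r^2/\nu=\sup_{y\in\mathbb C}\big(2\operatorname{Re}(\bar wy)-\nu|y|^2\big)$ is convex in $(w,\nu)$.

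### Step 2. One test filter

Let $\lambda\ge0$ and $t>0$, and take $Q=tz^{-1}+t^2p$. Then $z(1+Q)$ is a polynomial with constant term $t$, so Jensen's formula gives $J(Q)\ge\log t$. By Parseval's identity,

$$
G(\xi)\ge L(Q,\xi)\ge\log t+\lambda P-\lambda M\big(t^2+t^4\|\eta\|^2\big)+t^2\|\eta\|^2 .
$$

If $\lambda=0$, let $t\to\infty$ to get $G(\xi)=+\infty$. If $\lambda>0$, take $t^2=1/(2\lambda M)$ to get

$$
G(\xi)\ge\lambda P-\frac12\log(2\lambda M)-\frac12+\frac{\|\eta\|^2}{4\lambda M}. \tag{7}
$$

So on each sublevel set of $G$, the multiplier $\lambda$ stays in a compact subinterval of $(0,\infty)$ and $\eta$ stays bounded. Also, $G$ is lower semicontinuous, being a supremum of continuous affine functions. Hence $G$ attains its minimum, at a point with $\lambda>0$. This completes (a) and (b).

### Step 3. One comparison

Let $\xi$ minimize $G$, and put $d=c(Q_\xi)$. We show that $d=0$. For small $\varepsilon>0$, write $Q^\varepsilon=Q_{\xi-\varepsilon d}$. By Step 1,

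$$
G(\xi)\le G(\xi-\varepsilon d)=L(Q^\varepsilon,\xi)-\varepsilon\,d\cdot c(Q^\varepsilon)\le G(\xi)-\varepsilon\,d\cdot c(Q^\varepsilon). \tag{8}
$$

Thus $d\cdot c(Q^\varepsilon)\le0$.

Let $\varepsilon\to0$. By (3), $Q^\varepsilon\to Q_\xi$ wherever $w\ne0$, hence almost everywhere. By (6), the $Q^\varepsilon$ are dominated by a single $L^2$ function, since the perturbed $s$ stays bounded away from zero and the perturbed $w$ is affine in $\varepsilon$. So $Q^\varepsilon\to Q_\xi$ in $L^2$, and $c(Q^\varepsilon)\to d$. Hence $\|d\|^2\le0$.

Thus $Q_\xi$ is feasible, and $J(Q_\xi)=L(Q_\xi,\xi)=G(\xi)=\mu_h$. Every other feasible $Q$ satisfies

$$
J(Q)\le L(Q,\xi)<L(Q_\xi,\xi)=\mu_h .
$$

This proves (c). ∎

## 4. All causality constraints at once

Nothing in this section is needed for Theorem 1.

For $h=\infty$, impose the constraints in (1) for all $n\ge0$, and let $\eta$ range over real $\ell^2$. Then $p$ lies in the Hardy space $H^2$. We use one standard fact [8, Theorem 17.17]: if $F\in H^2$ is not identically zero, then $\log|F|$ is integrable on the circle and $\langle\log|F|\rangle\ge\log|F(0)|$. In particular, $F\ne0$ a.e.

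Write $S=N/D$, where $N$ and $D$ are strictly positive trigonometric polynomials of degree at most $k$.

**Theorem 2.** *Theorem 1 holds for $h=\infty$, with $\nu$ in (b) ranging over measurable functions modulo null sets.*

*Proof.* As before, $w$ is not the zero function. Since $z^kDw=z^k(2\lambda N+Dp)\in H^2$, we again have $w\ne0$ a.e. Step 1 is unchanged, apart from the continuity of $\nu_\xi$.

In Step 2, $z(1+Q)$ lies in $H^2$ and equals $t$ at the origin, so (7) holds. Closed balls in $\ell^2$ are weakly compact, and a supremum of continuous affine functions is weakly lower semicontinuous. So $G$ attains its minimum.

Step 3 is unchanged, because $c:L^2\to\mathbb R\times\ell^2$ is continuous by Bessel's inequality. ∎

From now on, let $\xi=(\lambda,\eta)$ be a dual optimizer for $h=\infty$, and put $\nu=\nu_\xi$.

Kim's formula [3, Theorem 3.2], in the form stated in [6, Section 1.1], is unaffected by the gap found in [4]. It reads

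$$
C_{fb}=\sup\Big\{\tfrac12\big\langle\log(|1+Q|^2+V)\big\rangle:\ \big\langle S(|Q|^2+V)\big\rangle\le P\Big\}. \tag{9}
$$

Here $Q=\sum_{n\ge1}q_nz^{-n}\in L^2$ has real coefficients, and $V\ge0$ is even and integrable. The product $VS$ is the spectrum of the feedback-independent input. (The sources use $z$ in place of $z^{-1}$, which makes no difference because $S$ is even.)

**Corollary 3** (see [5] and [6, Section 2]). *We have $C_{fb}=C(\infty)$, and the unique maximizer in (9) is $(Q,V)=(Q_\xi,0)$.*

*Proof.* Since $S$ is even and $\eta$ is real, $Q_\xi(-\theta)=\overline{Q_\xi(\theta)}$. So the Fourier coefficients of $Q_\xi$ are real, and the constraints say that those of index $n\ge0$ vanish. Thus $(Q_\xi,0)$ is feasible in (9), with value $C(\infty)=-g(\xi)$.

Let $(Q,V)$ be feasible in (9), with value $R$, and put $f=1+Q$. Adding $\lambda$ times the unused power to $R$ gives the first display of Step 1 with $|f|^2$ replaced by $|f|^2+V$. The calculation leading to (4) therefore yields

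$$
R-C(\infty)\le-\frac12\Big\langle\psi\big((s-\nu)(|f|^2+V)\big)+\nu|Q-Q_\xi|^2+\nu V\Big\rangle .
$$

Since $\nu>0$ a.e., the right side is negative unless $Q=Q_\xi$ and $V=0$. ∎

**Corollary 4.** *The filter $Q_\xi$ is rational. There are constants $K<\infty$ and $0<\gamma<1$, depending only on $S$ and $P$, such that for every finite $h$,*

$$
0\le C(h)-C_{fb}\le\Big(\frac Pm\sum_{n>h}\eta_n^2\Big)^{1/2}\le K\gamma^h .
$$

*Proof.* The first inequality holds because $C(h)$ has fewer constraints than $C(\infty)$.

Let $Q_h$ be the optimizer for $C(h)$. It uses power exactly $P$, so

$$
C_{fb}=G(\xi)\ge L(Q_h,\xi)=C(h)+\sum_{n>h}\eta_n\operatorname{Re}\langle z^{-n}Q_h\rangle .
$$

Since $\langle|Q_h|^2\rangle\le P/m$, the Cauchy–Schwarz and Bessel inequalities give the second inequality.

It remains to show that $f=1+Q_\xi$ and $p$ are rational. We count frequencies, as in [3, Proposition 5.1] and [6, Section 2]. By (5),

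$$
T:=Dw\bar f=D\nu|f|^2>0\quad\text{a.e.},\qquad D+T=2\lambda N|f|^2 .
$$

The $L^2$ function $Dw=2\lambda N+Dp$ has no frequencies below $-k$, and $\bar f$ has none below $0$. So $T\in L^1$ has none below $-k$. Being real, it has none above $k$. Thus $T$ is a nonzero trigonometric polynomial.

The last display also gives

$$
2\lambda NT\,f=(D+T)\,Dw .
$$

The left side has no frequencies above $2k$, and the right side has none below $-2k$. So both sides are trigonometric polynomials. Hence $f$, $w$ and $p=w-2\lambda S$ are rational.

A rational function in $L^2$ has no pole on the unit circle, so its Fourier coefficients decay geometrically. Applied to $p=\sum\eta_nz^n$, this gives the last inequality. ∎
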